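# Absence of limiting spectral statistics in triangular billiards on the sphere

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the energy levels of a spherical polygon with a periodic orbit have no limiting pair correlation. In particular, no equilateral spherical triangle becomes Poissonian at high energy, which answers a question of Spina and Saraceno. The $k$-th neighbour spacing distributions of an equilateral triangle converge for every $k$ only at the four inner angles $2\pi/5$, $\pi/2$, $2\pi/3$ and $4\pi/5$. For the desymmetrized triangle, the nearest neighbour distribution itself has no limit at all but countably many angles between $2\pi/5$ and $2\pi/3$. In this range we give an explicit formula, with exponentially small error, for more than half of the levels.

## 1 INTRODUCTION

Spina and Saraceno found chains of elliptic islands in the phase space of equilateral triangular billiards on the sphere [1], and then studied the quantum problem for inner angles $\pi/2\le\omega\le2\pi/3$ [2]. They solved the tiling cases by group theory. For the other angles their numerical spacing distributions were not universal, and they conjectured that each resolved island contributes its own subspectrum. They left open whether Poisson statistics is recovered at high energy, when many islands are resolved.

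Poisson statistics is the standard expectation for regular motion [3,4]. The rigorous non-convergence results known to us concern systems whose whole spectrum is explicit, such as two harmonic oscillators [5,6] and topologically generic flat tori [7]. On the sphere, explicit spectra are available for reflection tilings and lunes [2,8,9], but not for general triangles. For sequences modulo one, Larcher and Stockinger [10] showed that containing a positive proportion of a set with boundedly many gap lengths excludes Poissonian pair correlation. Fiedler and Weiß [11] excluded every continuous limit when the whole sequence has boundedly many gap lengths.

Here we show that the Poisson limit fails at every angle, and that no other limiting pair correlation replaces it. We classify the angles for which all spacing distributions converge. We also prove a dichotomy that covers the whole range studied in [2]. Define $\ell$ by $\cos\ell=\cos\omega+\frac12$. If $\ell/\pi$ is irrational, the nearest neighbour distribution has no limit. If $\ell/\pi$ is rational, more than half of the spacings are exponentially small.

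The proof attaches to one island a subspectrum of harmonic oscillator type. Quasimodes of positive density, and their use in counting levels, are classical [12–14]. Constant curvature makes the quantization rule exactly linear over the whole island. As in [10], this linearity produces repeated gaps. We add a dilation argument which excludes all limits, even atomic ones, without any information on the rest of the spectrum.

Section 2 defines the model and Section 3 quantizes the islands. Section 4 treats the tiling angles and $4\pi/5$. Section 5 proves non-convergence for polygons (Theorem 3) and applies it to equilateral triangles (Theorem 4). Section 6 gives the conclusions.

## 2 THE MODEL

Let $\Omega$ be a geodesic polygon of area $A$ on the unit sphere. We write its Dirichlet levels, in increasing order and with multiplicity, as $E_j=\nu_j(\nu_j+1)$. Weyl's law gives $\#\{j:\nu_j\le t\}\sim At^2/4\pi$, so the unfolded levels are $e_j=A\nu_j^2/4\pi$. The $k$-th neighbour distribution and the pair correlation are

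$$
P^k_N(s)=\frac1N\sum_{j\le N}\delta\big(s-(e_{j+k}-e_j)\big),\qquad R_N=\sum_{k\ge1}P^k_N. \tag{1}
$$

We put $P_N=P_N^1$. A *limit* always means a locally finite measure on $[0,\infty)$, with convergence as $N\to\infty$ against continuous functions of compact support. Atoms and loss of mass at infinity are allowed. Including the perimeter term in the unfolding multiplies spacings by $1+o(1)$, so it does not affect these limits.

Let $\Delta_\omega$ be the equilateral triangle with angle $\pi/3<\omega<\pi$. Its side $a$ satisfies

$$\cos\frac a2=\frac1{2\sin(\omega/2)}.$$

The desymmetrized triangle $T_\omega$ of [2] is one sixth of it, with angles $\pi/2,\pi/3,\omega/2$.

**Removing the boundary.** We glue copies of $\Omega$ into a closed oriented surface $S$, of curvature one apart from finitely many cone points. A finite group $G$, generated by the reflections in the sides of one copy, permutes the copies simply transitively. Let $\varepsilon(g)=\pm1$ according as $g$ preserves or reverses orientation. The Dirichlet spectrum of $\Omega$ is that of the Friedrichs Laplacian of $S$ on *odd* functions, those with $u\circ g=\varepsilon(g)u$.

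One can always take for $S$ the double of $\Omega$, with $|G|=2$. A periodic billiard orbit which misses the vertices then lifts to a closed geodesic of the same or twice the length. For $T_\omega$ we take instead the double of $\Delta_\omega$, with $|G|=12$. Closed geodesics will always be oriented, primitive and disjoint from the cone points.

**Bands and islands.** A *band* is a local isometry $F$ from

$$
(\mathbb R/L\mathbb Z)\times(-w,w),\qquad ds^2=\cos^2\theta\,d\phi^2+d\theta^2,\qquad 0<w<\pi/2,
$$

into the smooth part of $S$. It may overlap itself. The angular momentum $J=\dot\phi\cos^2\theta$ is conserved, and $J\le\cos\theta$ for unit vectors. Hence the set $U$ of unit vectors with $J>\cos w$ is invariant under the flow. Its image $dF(U)$ is the *island* of the band. A finite family of bands is *separated* if the maps $dF$ together are injective on the disjoint union of the sets $U$.

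Let $\gamma$ be a closed geodesic of length $L$, and let $H\subset G$ be the subgroup that preserves it with its orientation. We call $w$ *admissible* if the normal exponential maps of the $|G|/|H|$ images of $\gamma$ form a separated family of bands of half-width $w$.

Every small $w$ is admissible. Indeed, these geodesics are disjoint embedded circles in the unit tangent bundle, and a local diffeomorphism that is injective on a compact set is injective near it. We define the *weight*

$$
f=\frac{L(1-\cos w)}{|H|\,A}. \tag{2}
$$

Since $U$ has Liouville measure $2\pi L(1-\cos w)$, this is the fraction of the phase space of $S$ occupied by these islands. In particular $f\le1$.

**The midpoint orbit.** By symmetry, the midpoints of the sides of $\Delta_\omega$ form a periodic orbit, the orbit $+++$ of [1,2]. Let $\ell$ be the length of one chord, and $w$ its distance from the vertex it cuts off. The right triangle formulas

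$$\sin\frac\ell2=\sin\frac a2\,\sin\frac\omega2,\qquad \cos\frac a2=\cos w\,\cos\frac\ell2$$

give

$$
\cos\ell=\cos\omega+\tfrac12,\qquad \sec^2w=(1-\cos\omega)\left(\tfrac32+\cos\omega\right). \tag{3}
$$

On the double, this orbit lifts to a geodesic $\gamma$ of length $6\ell$, which contains the three chords of each face. Its images under the group of order 12 are itself and its reverse, so $|H|=6$.

The full width $w$ in (3) is admissible. To see this, place a chord on the equator with the vertex it cuts off at latitude $w$. The equator bisects the two sides through that vertex. Since $a/2<\pi/2$, they descend monotonically from latitude $w$ to $-w$. The third side lies in the convex cap $\theta\le-w$. Thus the face meets the zone $|\theta|<w$ in a quadrilateral between the first two sides, and the six quadrilaterals along $\gamma$ join into a band.

A geodesic of either island crosses each quadrilateral from one of these two sides to the other. Its entrance and exit sides therefore identify both the quadrilateral and the sense of motion. Each quadrilateral is embedded in its face, so the two oriented bands are separated.

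As $T_\omega$ has area $(3\omega-\pi)/6$, the weight is

$$
f(\omega)=\frac{6\ell\,(1-\cos w)}{3\omega-\pi}. \tag{4}
$$

## 3 QUANTIZATION OF THE ISLANDS

For a band, fix $0<\beta<1-\cos w$ and consider the numbers

$$
y=\frac{2\pi n}{L}+m,\qquad n,m\in\mathbb Z,\quad n\ge1,\quad 0\le m\le\beta y. \tag{5}
$$

**Theorem 1.** *(a) For a separated family there is $c>0$ such that all but finitely many labels $(\text{band},n,m)$ in (5) can be assigned distinct indices $j$ in the spectrum of $S$, with*

$$|\nu_j-y|\le e^{-cy}. \tag{6}$$

*(b) If $w$ is admissible for $\gamma$, the same holds in the Dirichlet spectrum of $\Omega$, for the labels $(n,m)$ in (5) that belong to a certain coset of a sublattice of index $|H|$ in $\mathbb Z^2$.*

*Proof. Step 1: quasimodes.* Put $\mu=2\pi n/L$. On the whole spindle $|\theta|<\pi/2$, the normalized Gegenbauer functions

$$
u=\text{const}\cdot e^{i\mu\phi}\cos^\mu\theta\;C_m^{(\mu+1/2)}(\sin\theta)
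$$

are orthonormal and satisfy $-\triangle u=y(y+1)u$, as for a lune [8]. Write $u=(L\cos\theta)^{-1/2}e^{i\mu\phi}Y(\theta)$. Then $\int Y^2d\theta=1$ and

$$
Y''=VY,\qquad V=\frac{\mu^2-1/4}{\cos^2\theta}-\left(y+\tfrac12\right)^2.
$$

Define $w_1$ by $\cos w_1=1-\beta$, so that $\mu\ge y\cos w_1$, and fix $w_1<w_2<w_3<w_4<w$. For large $y$ and $\theta\ge w_2$ we have $V\ge\kappa^2y^2$ with a fixed $\kappa>0$. Hence $(Y^2)''\ge\kappa^2y^2Y^2$ there.

Being convex and vanishing at $\pi/2$, the function $Y^2$ decreases on this range. It follows that $Y(w_3)^2\le1/(w_3-w_2)$. The maximum principle then gives

$$Y(\theta)^2\le Y(w_3)^2e^{-\kappa y(\theta-w_3)}\qquad(\theta\ge w_3).$$

Thus $Y$, $Y''$ and, by interpolation, $Y'$ are exponentially small on $w_4\le|\theta|\le w$.

Take a smooth even cutoff $\zeta(\theta)$, supported in $(-w,w)$ and equal to one on $[-w_4,w_4]$. Define on $S$

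$$v(x)=\sum_{F(x')=x}(\zeta u)(x').$$

The number of nonzero terms is uniformly bounded, and $F$ is a local isometry. Hence, for some $c>0$,

$$
\|(\triangle+y(y+1))v\|+\|u-\zeta u\|\le Ce^{-2cy}. \tag{7}
$$

*Step 2: orthogonality.* We claim that, uniformly for labels with $|y-y'|\le1$,

$$
\langle v,v'\rangle=\delta_{vv'}+O(y^{-\infty}), \tag{8}
$$

where $\delta_{vv'}$ is one for equal labels and zero otherwise.

The inner product is an integral over pairs of points with $F(x)=F'(x')$. The pairs with $x=x'$ in the same band give $\delta_{vv'}$, up to an exponentially small error. Since $F$ is locally injective, the other pairs in the supports of the cutoffs form a compact set. This set is covered by finitely many graphs $x'=\sigma(x)$ of local isometries with $F'\circ\sigma=F$. We are left with finitely many terms $\langle\rho u,u'\circ\sigma\rangle$, where the smooth cutoffs $\rho$ do not depend on the labels.

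Put $h=1/y$ and identify vectors with covectors. The function $u$ solves

$$(-h^2\triangle-1-h)u=0,\qquad(-ih\partial_\phi-\mu/y)u=0.$$

We use the semiclassical elliptic estimate [15, Appendix E]: an $L^2$-bounded family of solutions is microlocally $O(h^\infty)$ wherever the operator is elliptic. It shows that $u$ is $O(h^\infty)$ away from the compact set $U_1\subset U$ of unit vectors with $J\ge\cos w_1$. The estimate is uniform because $\mu/y\in[\cos w_1,1]$. In the same way $u'\circ\sigma$ is $O(h^\infty)$ away from $d\sigma^{-1}(U_1')$.

These two sets are disjoint over the support of $\rho$, because the family is separated. Choose a pseudodifferential cutoff $X$ equal to one near the first set and zero near the second. Both $(1-X)\rho u$ and $X^*(u'\circ\sigma)$ are $O(h^\infty)$, which proves (8).

*Step 3: counting.* Surround each $y$ by an interval of radius $e^{-cy}$. A unit interval near $y$ contains $O(y)$ labels. Each sufficiently high connected component $I$ of the union therefore contains $O(y)$ labels and has length $O(ye^{-cy})$.

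Let $\Pi$ be the projector on the levels with $\nu_j\in I$. By (7) and the spectral theorem, each label in $I$ satisfies

$$\|v-\Pi v\|\le Ce^{-cy}. \tag{9}$$

By (8) and (9), the Gram matrix of the vectors $\Pi v$ has size $O(y)$ and differs from the identity by $O(y^{-2})$ in each entry. It is thus invertible, so $I$ contains at least as many levels as labels. Assigning levels to labels within each component, and decreasing $c$, proves (a).

*Step 4: symmetry.* An element $g\in H$ acts on the band as $(\phi,\theta)\mapsto(\phi+\tau_g,\varepsilon(g)\theta)$, and this action determines $g$. Hence $H$ is abelian, and

$$v\circ g=e^{2\pi in\tau_g/L}\varepsilon(g)^m\,v.$$

These characters separate the elements of $H$. The homomorphism from $\mathbb Z^2$ to the character group of $H$ is therefore onto, and the pairs $(n,m)$ that give the character $\varepsilon$ form a coset of index $|H|$. For such pairs the function

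$$
\Psi=\left(\frac{|H|}{|G|}\right)^{1/2}\sum_{g\in G/H}\varepsilon(g)\,v\circ g^{-1} \tag{10}
$$

is odd. Its terms are quasimodes of different bands of a separated family. So the functions $\Psi$ obey the residual bound in (7) and the estimate (8), and Step 3 applies in the odd subspace. ∎

We call the levels in (b) a *ladder*. The number of its labels with $y\le t$ is asymptotic to $L\beta t^2/(4\pi|H|)$. The ladder thus contains a fraction

$$f'=\frac{L\beta}{|H|A}$$

of the spectrum, and $f'$ can be taken arbitrarily close to $f$.

For the midpoint orbit, $H$ is generated by $(\phi,\theta)\mapsto(\phi+\ell,-\theta)$. Oddness then means $e^{i\mu\ell}(-1)^m=-1$. After renaming $n$, the ladder of $T_\omega$ is

$$
\boxed{\ \nu=\frac{\pi n}{\ell}+m+O(e^{-c\nu}),\qquad n+m\ \text{odd},\qquad 0\le m\le\beta\left(\frac{\pi n}{\ell}+m\right).\ } \tag{11}
$$

At $\omega=\pi/2$ we have $\ell=\pi/3$, and (11) gives only odd integers. At $\omega=2\pi/3$ we have $\ell=\pi/2$, and both parities occur. This agrees with Table 1 of [2].

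## 4 TILING TRIANGLES

The tiling angles are $2\pi/5$, $\pi/2$ and $2\pi/3$. What matters for the statistics is finiteness of the reflection group, and this also holds at $4\pi/5$.

At these four angles, the products of pairs of reflections of $T_\omega$ have orders $2,3,q$, with $q=5,4,3,5$ respectively. The reflection group is therefore a quotient of a finite Coxeter group. The reflection group of $\Delta_\omega$ is a subgroup of it.

**Theorem 2.** *If the reflections in the sides of $\Omega$ generate a finite group $G\subset O(3)$, then $P_N^k\to\delta(s)$ for every $k$.*

*Proof.* As in the unfolding of rational plane billiards [16], form $S$ from $G\times\Omega$ by identifying $(g,x)$ with $(gr,x)$ when $x$ lies on a side with reflection $r$. The map $(g,x)\mapsto gx$ is a branched covering of the sphere, of some degree $D$. Weyl's law holds on $S$ by Dirichlet–Neumann bracketing.

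Represent an oriented great circle by its pole. The circles through branch values are represented by a closed set of measure zero. Given $\eta>0$, Vitali's covering theorem provides finitely many small disjoint discs outside this set, of total area greater than $4\pi(1-\eta)$.

The circles represented by a disc of radius $w$ sweep out a zone of half-width $w$ that contains no branch value. Its preimage is a disjoint union of embedded bands of lengths $2\pi d$, where the integers $d$ add up to $D$. All the bands so obtained form a separated family, because the discs are disjoint. The fraction of the levels of $S$ given by Theorem 1(a) can be brought arbitrarily close to

$$\sum_{\rm discs}\frac{2\pi D(1-\cos w)}{4\pi D}>1-\eta.$$

Every value $y=n/d+m$ belongs to $\frac1{D!}\mathbb Z$. Since $\eta$ is arbitrary, all but $o(t^2)$ of the levels $\nu\le t$ of $S$ lie within $\nu^{-2}$ of this set. The same is then true of the levels of $\Omega$.

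For $j\le N$, the point of $\frac1{D!}\mathbb Z$ nearest to $\nu_j$ changes only $O(\sqrt N)$ times. Hence $e_{j+k}-e_j=O(1/\nu_j)$ for all but $o(N)$ of these indices. ∎

## 5 GENERIC TRIANGLES

We first derive the consequences of a single ladder in an arbitrary polygon.

**Theorem 3.** *Suppose that $S$ has a closed geodesic of length $L$ and weight $f$. This is the case whenever $\Omega$ has a periodic orbit missing the vertices. Then:*

*(a) $R_N$ has no limit.*

*(b) If $L/\pi$ is irrational, there is $k\le1/f$ for which $P_N^k$ has no limit. In particular, $P_N$ has no limit if $f>1/2$.*

*(c) If $L/\pi$ is rational or has unbounded partial quotients, any limit of $P_N$ has mass at least $f$ at $s=0$. In the rational case, for each $f'<f$ there is $c>0$ such that $e_{j+1}-e_j\le e^{-c\sqrt j}$ for at least $(f'-o(1))N$ indices $j\le N$.*

*(d) There are $c,C>0$ such that, for every large $N$, at least $cN$ triples of distinct indices $j,j',j''\le N$ satisfy*

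$$|e_{j'}-e_j|\le C,\qquad|e_j-2e_{j'}+e_{j''}|\le C/N.$$

By (d), any subsequential limit of the three-level correlation gives positive mass to the line on which the two spacings are equal. It therefore has no density. So Poisson, random matrix and Berry–Robnik correlations are excluded even along subsequences of energies.

*Proof.* In the coordinates $(y,m)$, the labels of the ladder are the points of a translated lattice in the wedge $0\le m\le\beta y$, up to finitely many exceptions. The lattice has a basis $(b,0)$, $(b\xi,d)$, with $b=2\pi n_0/L$ and $b\xi=2\pi n_1/L+d$, for integers $n_0,d\ge1$ and $n_1$. Thus

$$\xi=\frac{n_1}{n_0}+\frac{d}{2n_0}\,\frac L\pi$$

is rational, or badly approximable, exactly when $L/\pi$ is. Two labels differ by a vector

$$z=\big(b(q\xi-p),\ dq\big),\qquad p,q\in\mathbb Z. \tag{12}$$

*Step 1: energy windows.* Fix $0<\eta\le1$ and let $W=\{j:t<\nu_j\le(1+\eta)t\}$, with $t\to\infty$. By Weyl's law, $W=\{N_1<j\le N_2\}$ with $N_2/N_1\to(1+\eta)^2$. If $R_N$ has a limit, the window average

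$$\frac{N_2R_{N_2}-N_1R_{N_1}}{N_2-N_1}$$

has the same limit, for every fixed $\eta$. The same applies to each $P_N^k$.

The window contains $(f'+o(1))|W|$ ladder indices. Its unfolded levels span a length at most $(1+o(1))|W|$. By (6), two ladder levels in $W$ satisfy

$$
e_{j'}-e_j=\frac{A}{2\pi}\,\lambda t\,(y'-y)+o(1),\qquad\lambda=\frac{\nu_j+\nu_{j'}}{2t}\in[1,1+\eta]. \tag{13}
$$

*Step 2: many ladder levels are close neighbours.* Put $K=\lfloor1/f\rfloor$, and choose $\beta$ so that $(K+1)f'>1$. List the ladder indices in $W$ in increasing order. Let $Z$ be the number of consecutive pairs in this list whose indices differ by at most $K$. All the index differences add up to at most $|W|$, so

$$Z+(K+1)(f'|W|-Z)\le(1+o(1))|W|.$$

Hence $Z\ge(2c_0-o(1))|W|$, where $2c_0=((K+1)f'-1)/K>0$. At most $(c_0+o(1))|W|$ consecutive pairs have a spacing greater than $1/c_0$, because their spacings add up to at most the length of the window.

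We conclude that at least $(c_0-o(1))|W|$ pairs of ladder levels have index difference at most $K$ and spacing at most $1/c_0$. The constant $c_0$ does not depend on $\eta$.

*Step 3: irrational $\xi$.* Let $Q$ run through the denominators of the convergents of $\xi$. The best approximation property [17] gives $|q\xi-p|>1/(2Q)$ whenever $|q|<Q$ and $(p,q)\ne(0,0)$. The points of

$$\Sigma_Q=\{Q(q\xi-p):\ |q|<Q/2,\ (p,q)\ne(0,0)\}$$

are therefore more than $1/2$ from each other and from zero. Along a subsequence of $Q$, these sets converge locally to a discrete set $\Sigma$ that does not contain zero.

Fix any $0<\tau<d/(4\beta)$ and take $t=\tau Q$ along this subsequence. Labels in the window have $0\le m\le2\beta t+o(1)$, so for large $Q$ their differences (12) have $|q|<Q/2$. By (13), the spacings counted in Step 2 lie within $o(1)$ of the compact set

$$
\left\{\frac{Ab}{2\pi}\,\tau\lambda\sigma:\ \lambda\in[1,1+\eta],\ \sigma\in\Sigma\right\}\cap\left[0,\,1+\frac1{c_0}\right]. \tag{14}
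$$

Suppose that $R_N$, or the sum $P_N^1+\dots+P_N^K$, has a limit $M$. Steps 1 and 2 show that $M$ gives mass at least $c_0$ to the set (14). Letting $\eta\to0$, we find that $M$ has an atom in $(Ab/2\pi)\tau\Sigma$.

This holds for every $\tau$ in an interval. But $M$ has only countably many atoms, while $\Sigma$ is countable and omits zero. So only countably many $\tau$ can have this property. The contradiction proves (b), and (a) for irrational $L/\pi$.

*Step 4: rational or well approximable $\xi$.* In these cases there are $t\to\infty$ and vectors (12), with $q\ge1$, such that

$$q/t\to0,\qquad t|q\xi-p|\to0.$$

For rational $\xi$, fix $p/q=\xi$. Otherwise choose $p,q$ with $q|q\xi-p|\to0$, and put $t=(q/|q\xi-p|)^{1/2}$.

The labels in the window split into maximal progressions of step $z$. Each ends within a distance $O(q)$ of the boundary of the trapezoid $t<y\le(1+\eta)t$, $0\le m\le\beta y$. So there are $O(qt)=o(t^2)$ progressions. For a fixed integer $l$, all but $o(t^2)$ labels therefore fall into disjoint blocks of $l$ successive terms.

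By (13), the levels of a block have mutual spacings $o(1)$. Each block thus supplies $l-1$ nearest neighbour spacings and $l(l-1)/2$ pair spacings that tend to zero. A limit of $P_N$ must have mass at least $f'(1-1/l)$ at zero. A limit of $R_N$ must have mass at least $f'(l-1)/2$ there. Letting $l\to\infty$ and $f'\to f$ completes (a) and proves the first part of (c).

If $\xi$ is rational, the ladder takes only $O(t)$ distinct values $y\le t$. For each value, discard the level of highest index assigned to it. By (6), every other ladder level is exponentially close to its successor in the spectrum. This finishes (c).

*Step 5: progressions.* Put $t=\nu_N/3$. Dirichlet's approximation theorem gives a vector (12) with $0<dq\le\beta t/4$ and $|q\xi-p|=O(1/t)$. Every label with $t<y\le2t$ and $0\le m\le\beta t/4$ then starts a three-term progression of step $z$ inside the wedge. There are at least $ct^2$ such labels. By (6), their unfolded levels have bounded first differences, and second difference

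$$\frac{A}{2\pi}\,b^2(q\xi-p)^2+O(te^{-ct})=O(t^{-2}).$$

Since $t^2$ is comparable to $N$, this proves (d). ∎

We now return to the equilateral triangles.

**Theorem 4.** *Let $\pi/3<\omega<\pi$, with $\ell$ and $f(\omega)$ given by (3) and (4).*

*(i) For both $T_\omega$ and $\Delta_\omega$, the pair correlation has no limit. The three-level correlation has no limiting density along any subsequence.*

*(ii) For either triangle, all the distributions $P_N^k$ have limits if and only if $\omega\in\{2\pi/5,\ \pi/2,\ 2\pi/3,\ 4\pi/5\}$. The limits are then $\delta(s)$.*

*(iii) If $2\pi/5\le\omega\le2\pi/3$, then $f(\omega)>1/2$. In this range the nearest neighbour distribution of $T_\omega$ has no limit when $\ell/\pi$ is irrational. When $\ell/\pi$ is rational, asymptotically more than half of its spacings are exponentially small.*

*Proof.* Part (i) is Theorem 3 applied to the midpoint orbit.

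For (ii), Theorem 2 covers the four listed angles. At any other angle it suffices, by Theorem 3(b), to find a periodic orbit of $\Delta_\omega$ whose length is an irrational multiple of $\pi$. Put $x=\cos\ell$. Besides the midpoint orbit we use a second orbit, of length $2\ell_2$.

If $\omega>\pi/2$, then $a>\pi/2$. The arc at distance $\pi/2$ from a vertex meets both adjacent sides perpendicularly. It gives an orbit with $\ell_2=\omega$, so

$$\cos\ell_2=x-\tfrac12.$$

If $\omega<\pi/2$, drop perpendiculars from the midpoint of one side to the other two sides. Their feet are interior to those sides, since $\omega$ and $a/2$ are acute. By symmetry, the two perpendiculars form an orbit traversed back and forth. Here $\sin(\ell_2/2)=\sin(a/2)\sin\omega$, which gives

$$\cos\ell_2=\cos\omega\,(1+2\cos\omega)=2x^2-x.$$

Suppose that $\ell/\pi$ and $\ell_2/\pi$ are both rational, and write $\ell=2\pi p/q$ in lowest terms. All algebraic conjugates of $\cos\ell_2$ lie in $[-1,1]$. Both polynomials above take values outside $[-1,1]$ when $x<-1/2$. Hence every conjugate $\cos(2\pi k/q)$ of $x$ is at least $-1/2$. In other words, there is no $k$ prime to $q$ with $q/3<k\le q/2$.

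Such a $k$ does exist in each of the following cases:

- $q\ge5$ is odd, with $k=(q-1)/2$;
- $q\ge8$ is divisible by 4, with $k=q/2-1$;
- $q\ge14$ and $q\equiv2\pmod4$, with $k=q/2-2$.

So $q\in\{1,2,3,4,6,10\}$. As $0<\ell<2\pi/3$, we get $\ell\in\{\pi/5,\pi/3,\pi/2,3\pi/5\}$. By (3), these are exactly the four listed angles.

For (iii), differentiating (3) twice gives

$$\frac{d^2\ell}{d\omega^2}=-\frac{1+\cos\omega\cos\ell}{2\sin^3\ell}<0.$$

Since $\ell$ vanishes at $\omega=\pi/3$, the ratio $r=\ell/(3\omega-\pi)$ decreases with $\omega$. It equals $1/2$ at $2\pi/3$ and $2/3$ at $\pi/2$. At $\cos\omega=1/4$ it exceeds $41/48$, because there $\ell>41^\circ$ and $\omega<76^\circ$. Also, $\sec^2w$ is a concave quadratic in $\cos\omega$, so its minimum on an interval is attained at an endpoint. From $f=6r(1-\cos w)$ we obtain the following bounds.

| Range of $\cos\omega$ | $r\ge$ | $\sec^2w\ge$ | $f\ge$ |
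|---|---|---|---|
| $[-1/2,\,0]$ | $1/2$ | $3/2$ | $3-\sqrt6>0.55$ |
| $[0,\,1/4]$ | $2/3$ | $21/16$ | $4(1-4/\sqrt{21})>0.50$ |
| $[1/4,\,\cos(2\pi/5)]$ | $41/48$ | $5/4$ | $\frac{41}{8}(1-2/\sqrt5)>0.54$ |

Thus $f>1/2$ throughout the range, and Theorem 3(b,c) applies. ∎

The proof of (ii) shows that $\ell/\pi$ is irrational whenever $\omega$ is a rational multiple of $\pi$ strictly between $\pi/2$ and $2\pi/3$. None of these desymmetrized triangles has a limiting nearest neighbour distribution. For almost every $\omega$ in the whole interval $(\pi/3,\pi)$, the partial quotients of $\ell/\pi$ are unbounded. Theorem 3(c) then excludes the limit $e^{-s}$ for $P_N$.

Rationality of $\ell/\pi$ is the periodicity condition $\cos^2(\omega/2)=3/4-\cos^2(k\pi/n)$ of [2]. The large peak at $s=0$ observed there for $\omega\approx0.589\pi$ corresponds to $\ell=3\pi/7$, for which (4) gives $f\approx0.67$. By Theorem 3(c), this peak persists at high energy with at least that weight.

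Finally, the inequality $f>1/2$ also identifies eigenfunctions. Suppose that $\ell/\pi$ is irrational and not a Liouville number. Distinct labels in (11) are then separated by at least a fixed negative power of $y$. So each high component $I$ in the proof of Theorem 1 contains exactly one label.

Below the $N$-th level there are $(f'+o(1))N$ such components, each containing at least one level. At least $(2f'-1-o(1))N$ of them therefore contain exactly one. For these, $\Pi\Psi$ is an eigenfunction of $T_\omega$. By (9), it is exponentially close in $L^2$ to the explicit function (10).

## 6 CONCLUSIONS

Each periodic orbit of a spherical polygon determines a positive fraction of the spectrum through a linear quantization rule, with exponentially small error. This makes rigorous the island subspectra proposed in [2]. It also shows that their superposition does not become Poissonian. If the length of the orbit is an irrational multiple of $\pi$, the ladder produces sharp peaks in the pair correlation which keep moving with the energy. If it is a rational multiple, the ladder produces clusters of unbounded size. In both cases the remaining levels can only add pairs, so they cannot restore a limit.

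For equilateral triangles this settles, at every angle, the convergence of the pair correlation and of the full family of spacing distributions. We have not determined whether the nearest neighbour distribution alone converges when $f(\omega)\le1/2$ or when $\ell/\pi$ is rational, apart from the four exceptional angles.

## REFERENCES

[1] Spina M.E. and Saraceno M. 1999 *J. Phys. A* **32** 7803

[2] Spina M.E. and Saraceno M. 2000 *Quantum spectra of triangular billiards on the sphere*, arXiv:nlin/0011022

[3] Berry M.V. and Tabor M. 1977 *Proc. R. Soc. Lond. A* **356** 375

[4] Berry M.V. and Robnik M. 1984 *J. Phys. A* **17** 2413

[5] Pandey A., Bohigas O. and Giannoni M.J. 1989 *J. Phys. A* **22** 4083

[6] Bleher P.M. 1990 *J. Stat. Phys.* **61** 869; 1991 *J. Stat. Phys.* **63** 261

[7] Sarnak P. 1997 *Values at integers of binary quadratic forms*, CMS Conf. Proc. **21** 181

[8] Gromes D. 1966 *Math. Z.* **94** 110

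[9] Freitas P. and Salavessa I. 2026 *Spherical n-lunes: billiards and eigenvalues*, arXiv:2608.09557

[10] Larcher G. and Stockinger W. 2018 *Some negative results related to Poissonian pair correlation problems*, arXiv:1803.05236

[11] Fiedler J. and Weiß C. 2025 *On the pair correlation statistic of sequences with finite gap property*, arXiv:2501.16816

[12] Colin de Verdière Y. 1977 *Invent. Math.* **43** 15

[13] Lazutkin V.F. 1993 *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer)

[14] Popov G. 2000 *Ann. Henri Poincaré* **1** 249

[15] Dyatlov S. and Zworski M. 2019 *Mathematical Theory of Scattering Resonances* (AMS)

[16] Zemlyakov A.N. and Katok A.B. 1975 *Math. Notes* **18** 760

[17] Khinchin A.Ya. 1964 *Continued Fractions* (University of Chicago Press)
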